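\documentclass[eqsecnum,amsmath,amssymb,aps,onecolumn]{revtex4}

\begin{document}

\title{Quark--gluon mixing in the Kwieci\'nski evolution equations:\\
solution at large transverse coordinate and at large scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singlet Kwieci\'nski equations for unintegrated parton distributions are solved at large transverse coordinate $b$, with all prefactors and with an error bound uniform in the scale $Q$. The solution holds pointwise in $x$, for fixed-order splitting functions, and with the coupling taken either at $Q$ or at the emitted transverse momentum $q_\perp$. It thus covers the parton-branching equations without a resolution cut. We find that the gluon tail is fed by the quarks. At leading order and for valence-like input the gluon-to-quark ratio behaves as $2/(5Qb\log Qb)$, which corrects the power law given previously for the gluons. We then take $Q\to\infty$ at fixed $b$. The quarks reach the Collins--Soper--Sterman factorized form. With $\alpha(Q^2)$ the gluons reach it with a correction which, up to logarithms, decays only as $Q^{-(13-2N_f)/(33-2N_f)}$. With $\alpha(q_\perp^2)$ they do not reach it, and eventually follow the quark Sudakov form factor.
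\end{abstract}

\maketitle

\section{Introduction}

The QCD evolution of unintegrated parton distributions (UPD's) takes a simple form in the single-loop approximation to the CCFM scheme \cite{CCFM}. Kwieci\'nski and collaborators \cite{JK,GKB} showed that it is then diagonal in the transverse coordinate $b$, and differs from the DGLAP evolution by a Bessel function in the real-emission term. The equations have been solved numerically by interpolation \cite{GKB} and by Monte Carlo methods \cite{MC}.

Their analytic study is due to Ruiz Arriola and Broniowski \cite{RAB}, who computed the $b$-dependent anomalous dimensions and found that the evolution generates power-law tails in $b$. For the non-singlet quarks they obtained the exponent and the prefactor. In the singlet sector the solution is a path-ordered exponential, and the prefactors were left open. The exponents were inferred from the diagonal part of the evolution matrix,
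\begin{equation}
f_S\sim b^{-8C_Fr_0},\qquad f_G\sim b^{-8N_cr_0},\qquad
r_0=\int_{Q_0^2}^{Q^2}\frac{dQ'^2}{Q'^2}\frac{\alpha(Q'^2)}{8\pi}.
\label{old}
\end{equation}

Equations of the same form underlie the parton-branching (PB) method \cite{PB,PBfit}, where higher-order kernels are used and the coupling is usually evaluated at the emitted transverse momentum. The PB Sudakov form factor has been matched to that of Collins, Soper, and Sterman (CSS) \cite{CSS}, most recently at next-to-next-to-leading logarithmic accuracy \cite{vK,NNLL,BHL}. That comparison concerns the diagonal form factors. To our knowledge, the asymptotics of the coupled quark--gluon solution has not been established in either setting.

In this paper we solve the coupled problem. The main formula (Sec.~\ref{sec:main}) gives all four entries of the singlet evolution matrix at large $b$, uniformly in $Q$. It is proved in Sec.~\ref{sec:proof} by a convergent expansion in the number of quark--gluon conversions. At fixed $Q$ (Sec.~\ref{sec:b}) it confirms the quark law in Eq.~(\ref{old}) and shows that the gluon law fails in general, in particular for the pion input of Ref.~\cite{RAB}. At fixed $b$ and large $Q$ (Sec.~\ref{sec:Q}) the same mixing slows down or prevents the approach of the gluons to the CSS form.

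The mechanism is simple. A conversion costs one power of $Qb$, but a parton which stays a quark until late in the evolution avoids the stronger Sudakov suppression of the gluon. Related effects are known in other limits. In the DGLAP evolution at $x\to1$ the gluon is driven by the quarks, with the relative factor $(1-x)/|\log(1-x)|$ \cite{LY}. Soft-quark emission also produces logarithms proportional to $N_c-C_F$ in off-diagonal channels at next-to-leading power \cite{Vogt,SQS,Beneke}. What is new here is the solution in $b$ space, its error bound, and the resulting asymptotic laws.

The estimates of the kernels (App.~\ref{app:ker}), the uniform bound on the diagonal propagator (App.~\ref{app:W}), and closed forms (App.~\ref{app:closed}) are collected at the end.

\section{The evolution equations\label{sec:eq}}

Let $f_q\equiv f_S$ and $f_G$ be the singlet quark and gluon momentum densities in $b$ space. An initial profile in $b$, common to both species, factors out of the evolution. We therefore take $f_i(x,b,Q_0)=f_i^0(x)$, $i=q,G$. With
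\begin{equation}
t=\log\frac{Q^2}{Q_0^2},\qquad u=Qb,\qquad \rho=Q_0b,\qquad \omega=1-z,
\end{equation}
the equations are
\begin{equation}
\frac{\partial f_i(x)}{\partial t}=\int_0^1dz\Big[\Theta(z-x)J_0(\omega u)\sum_j{\cal P}_{ij}f_j\Big(\frac xz\Big)-\frac{A_i}{\omega}f_i(x)\Big]+B_i(t)f_i(x).
\label{eq}
\end{equation}
The real-emission kernels are finite sums,
\begin{equation}
{\cal P}_{ij}=\sum_{\ell\ge1}a^\ell P^{(\ell)}_{ij}(z)
=\delta_{ij}\frac{A_i}{\omega}+\sum_{\ell\ge1}\sum_{k=0}^m a^\ell g_{ij}^{\ell k}(z)\log^k\omega,
\qquad A_i=\sum_{\ell\ge1}a^\ell A_i^{(\ell)},
\label{kernel}
\end{equation}
where the functions $g_{ij}^{\ell k}$ are continuously differentiable on $(0,1]$. The $\overline{\rm MS}$ splitting functions have this form at one, two, and three loops, with $m=0$, $2$, and $4$ \cite{VMV}. The number of flavors $N_f\ge 1$ may change at finitely many values of $t$.

We write $a(q)=\alpha(q^2)/2\pi$ and consider two prescriptions,
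\begin{equation}
{\rm (I)}\quad a=a(Q),\qquad\qquad {\rm (II)}\quad a=a(\omega Q).
\end{equation}
An asterisk denotes the value at $z=1$. Thus $a_*=a(Q)$ in (I), $a_*=a(0)$ in (II), and $A_i^*$ is $A_i$ evaluated with $a_*$.

Our assumptions are the following.
\begin{enumerate}
\item The coupling is positive, non-increasing, Lipschitz continuous, and frozen below some $q_c>0$. At large $q$, $a(q)\log q^2\to2/\beta_0$, where $\beta_0=11-2N_f/3$. In (I) the freezing has no effect if $q_c\le Q_0$.
\item $A_i^{(1)}=2C_i$, with $C_q=C_F=4/3$ and $C_G=N_c=3$. For some $c>0$, $A_q\ge ca$ and $A_G-A_q\ge ca$. This is automatic at leading order (LO). At higher orders it follows from Casimir scaling if the truncated cusp anomalous dimension stays positive.
\item The functions $B_i$ are piecewise continuous and $B_i=O(a_*)$. This holds when the virtual terms are fixed by the momentum sum rule.
\item The input $f_q^0$ is continuously differentiable for $0<x<1$, and $f_G^0(1)=0$. Both $f_q^0$ and $df_G^0/dx$ have bounded variation on every interval $[x_0,1]$ with $x_0>0$.
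\end{enumerate}
The last condition admits sums of terms $x^p(1-x)^{p'}$, with $p'\ge0$ for quarks and $p'\ge1$ for gluons. It includes the pion input of Ref.~\cite{RAB}, $f_q^0=x\,\Theta(1-x)$ and $f_G^0=0$.

The original Kwieci\'nski equations are the LO case of (I), where
\begin{equation}
P^{(1)}_{Gq}=C_F\frac{1+\omega^2}{z},\qquad P^{(1)}_{qG}=N_f(z^2+\omega^2),\qquad
B_q=\frac32C_Fa,\qquad B_G=\frac12\beta_0a.
\end{equation}
The angular-ordered PB equations take the form (\ref{eq}) when the resolution parameter $z_M$ is sent to $1$.

\section{The solution at large $b$\label{sec:main}}

We introduce the Sudakov rates and form factors,
\begin{equation}
s_i(t)=\int_0^1\frac{d\omega}{\omega}A_i\,[1-J_0(\omega u)]-B_i,\qquad
\Delta_i(t,\tau)=\exp\Big[-\int_\tau^tdt'\,s_i(t')\Big],
\label{sud}
\end{equation}
and abbreviate $\Delta_i=\Delta_i(t,0)$ and $D=s_G-s_q$. The conversion rates ($i\ne j$) and their majorant are
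\begin{equation}
h_{ij}(t)=\sum_{\ell,k}g_{ij}^{\ell k}(1)\int_0^\infty d\omega\,a^\ell\log^k\omega\,J_0(\omega u),\qquad
\bar h(t)=a_*\frac{(1+|\log u|)^m}{u}.
\label{h}
\end{equation}
At LO,
\begin{equation}
{\rm (I)}\quad h_{ij}=P^{(1)}_{ij}(1)\frac{a(Q)}{Qb},\qquad
{\rm (II)}\quad h_{ij}=P^{(1)}_{ij}(1)\frac{{\cal A}(b)}{Q},\quad {\cal A}(b)=\int_0^\infty dq\,a(q)J_0(qb).
\label{hLO}
\end{equation}
An integration by parts gives $b{\cal A}(b)=\int[-da(q)]\int_0^{qb}J_0(s)ds$. Hence $b{\cal A}=a_*[1+O(b^{-1/2})]$. Moreover ${\cal A}(b)>0$ for every $b$, by the classical inequality $\int_0^sJ_0>0$.

From these $x$-independent quantities we build the matrix
\begin{align}
V_{qq}&=\Delta_q,\nonumber\\
V_{Gq}&=\int_0^td\tau\,\Delta_G(t,\tau)h_{Gq}(\tau)\Delta_q(\tau,0),\nonumber\\
V_{qG}&=\int_0^td\tau\,\Delta_q(t,\tau)h_{qG}(\tau)\Delta_G(\tau,0),\nonumber\\
V_{GG}&=\Delta_G+\int_0^td\tau\,\Delta_G(t,\tau)h_{Gq}(\tau)V_{qG}(\tau).
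\label{V}
\end{align}
Let $\bar V_{ij}$ be the same expressions with every $h_{ij}$ replaced by $\bar h$. By linearity $f_i=f_{i\leftarrow q}+f_{i\leftarrow G}$, where $f_{i\leftarrow j}$ is generated by $f_j^0$ alone.

Our main result is as follows. {\em Fix $0<\delta<1/2$ and $0<x_0<x_1<1$. There is a $b_1$ such that for all $b\ge b_1$, all $Q\ge Q_0$, and $x_0\le x\le x_1$,}
\begin{equation}
f_{i\leftarrow j}(x,b,Q)=V_{ij}(b,Q)\,f_j^0(x)+O\big((Q_0b)^{-\delta}\,\bar V_{ij}(b,Q)\big),
\label{main}
\end{equation}
{\em with a constant independent of $x$, $b$, and $Q$.}

At LO, Eq.~(\ref{hLO}) shows that $\bar V_{ij}=O(V_{ij})$. Each entry is then determined with a small {\em relative} error, however suppressed it is compared with the others. A non-singlet distribution obeys an uncoupled equation of the $qq$ type, and the same proof gives $f_{\rm NS}=\Delta_q[f^0_{\rm NS}+O(\rho^{-\delta})]$.

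\section{Expansion in the number of conversions\label{sec:proof}}

We now prove Eq.~(\ref{main}). The symbol $\lesssim$ means an inequality up to a constant independent of $b$ and of all scales.

Set $y=\log(1/x)$, $Y=\log(1/x_0)$, and $\varphi_i(y)=f_i(e^{-y})$, with $\varphi_i=0$ for $y<0$. In the variable $v=\log(1/z)$ the real-emission terms are convolutions, denoted by $*$. The solution for $y\le Y$ involves only $v\le Y$, so we may use the truncated kernels
\begin{equation}
k_{ij}(v)=e^{-v}{\cal P}_{ij}\,J_0(\omega u)\,\Theta(Y-v),\qquad \omega=1-e^{-v}.
\end{equation}
The diagonal kernels behave as $A_i^*/v$ at $v\to0$. Subtracting $A_i^*e^{-uv}/v$, we write Eq.~(\ref{eq}) exactly as
\begin{align}
\partial_t\varphi_i&=(-s_i+K_i)\varphi_i+k_{ij}*\varphi_j\qquad(j\ne i),\label{split}\\
K_i\psi(y)&=A_i^*\int_0^\infty\frac{dv}{v}e^{-uv}\,[\psi(y-v)-\psi(y)]+\mu_i*\psi(y).\label{K}
\end{align}
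Here $\mu_i$ is a finite signed measure on $v\ge0$. It consists of the density $k_{ii}-A_i^*e^{-uv}/v$ and a point mass at $v=0$.

Let $\theta$ be the unit step function. Appendix~\ref{app:ker} shows that for $u\ge1$, $b$ bounded away from zero, and $i\ne j$,
\begin{gather}
\int(1+uv)^\delta|\mu_i|(dv)\lesssim1,\qquad \Big|\int\mu_i(dv)\Big|\lesssim u^{-1/2},\label{mu}\\
\int dv\,|k_{ij}|\lesssim u^{-1/2},\label{kL1}\\
|h_{ij}|\lesssim\bar h,\qquad |k_{ij}*\theta(y)-h_{ij}|\lesssim\bar h\,(1+uy)^{-\delta}\quad(0\le y\le Y).\label{kth}
\end{gather}

A {\em history} $\sigma$ specifies the species $\sigma(t')$ for $0\le t'\le t$, with conversions at $\tau_1<\dots<\tau_N$. We associate with it the number $\Delta_\sigma=\exp[-\int_0^ts_{\sigma(t')}dt']$ and the measure $W_\sigma$ generated by $K_{\sigma(t')}$ on $[0,t]$. Convolutions commute, so iterating the integral form of Eq.~(\ref{split}) gives
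\begin{equation}
\varphi_{i\leftarrow j}(t)=\sum_N\int_{0<\tau_1<\dots<\tau_N<t}d^N\tau\;
\Delta_\sigma\,W_\sigma*k(\tau_N)*\dots*k(\tau_1)*\varphi_j^0 .
\label{series}
\end{equation}
The sum runs over even $N$ for $i=j$ and odd $N$ otherwise, and $k$ alternates between $k_{Gq}$ and $k_{qG}$. The conversions are bounded operators, so the series converges and is the unique bounded solution of the integral equation. It is the $x$-space form of the path-ordered exponential of Ref.~\cite{RAB}.

The key estimate, proved in App.~\ref{app:W}, is that for $\rho\ge1$, uniformly in $t$ and in the history,
\begin{equation}
\int(1+\rho v)^\delta|W_\sigma|(dv)\lesssim1,\qquad \int W_\sigma(dv)=1+O(\rho^{-1/2}).
\label{W}
\end{equation}
We also need the ordering $D\ge0$ for all $t\ge0$. By assumptions 2 and 3, $D/a_*\ge c\int_0^{q_1}dq\,[1-J_0(qb)]/q-{\rm const}$, where $q_1=\min(q_c,Q_0)$. This is positive for $b\ge b_1$ if $b_1$ is large enough.

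{\em The leading terms.} Let $e$ stand for any function with $|e(y)|\lesssim(1+\rho y)^{-\delta}$ on $[0,Y]$. Since $1+\rho y\le(1+\rho v)(1+\rho(y-v))$ for $0\le v\le y$, convolution with $W_\sigma$ preserves this class. Further, $W_\sigma*\theta(y)$ is the total mass of $W_\sigma$ minus the mass at $v>y$. Equations~(\ref{W}) and (\ref{kth}) therefore give
\begin{equation}
W_\sigma*\theta=\theta+e,\qquad W_\sigma*k_{ij}*\theta=h_{ij}\theta+\bar h\,e.
\label{step}
\end{equation}

The input can be written as $\varphi_j^0=\theta*d\varphi_j^0$, where the finite measure $d\varphi_j^0$ has a bounded density away from $y=0$. For $x\le x_1$ this implies
\begin{equation}
|e*d\varphi_j^0(y)|\lesssim\int_{[0,y]}(1+\rho(y-y'))^{-\delta}|d\varphi_j^0|(y')\lesssim\rho^{-\delta}.
\end{equation}
The terms $N=0$ and $N=1$ of Eq.~(\ref{series}) thus yield $\Delta_qf_q^0$, $\Delta_Gf_G^0$, $V_{Gq}f_q^0$, and $V_{qG}f_G^0$, with the errors stated in Eq.~(\ref{main}).

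For the gluon input we also keep $N=2$. By assumption 4, $\varphi_G^0=\theta*\theta*\zeta$ with a finite measure $\zeta$. Both $\theta*e$ and $e*e$ are $O(\rho^{-\delta})$ on $[0,Y]$, so
\begin{align}
W_\sigma*k_{Gq}(\tau_2)*k_{qG}(\tau_1)*\varphi_G^0
&=[W_\sigma*k_{Gq}(\tau_2)*\theta]*[k_{qG}(\tau_1)*\theta]*\zeta\nonumber\\
&=h_{Gq}(\tau_2)h_{qG}(\tau_1)\varphi_G^0+O\big(\bar h(\tau_2)\bar h(\tau_1)\rho^{-\delta}\big).
\end{align}
This produces the second term of $V_{GG}$.

{\em The remaining terms.} In each channel we single out the conversions which appear in Eq.~(\ref{V}). These are none for $q\leftarrow q$, the last one for $G\leftarrow q$, the first one for $q\leftarrow G$, and the first and the last for $G\leftarrow G$. We let them act directly on the input. By Eq.~(\ref{kth}) and the two representations of $\varphi_j^0$ above, each gives a factor $O(\bar h)$ in the supremum norm.

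Because $D\ge0$, the factor $\Delta_\sigma$ can only increase when all other conversions are removed by keeping the parton a quark. It then becomes the product of form factors in Eq.~(\ref{V}). By Eq.~(\ref{kL1}), each of the other conversions costs at most ${\rm const}\int_0^\infty dt\,u^{-1/2}=O(\rho^{-1/2})$. With Eq.~(\ref{W}), the remaining terms sum to $O(\rho^{-1/2}\bar V_{ij})$. This completes the proof of Eq.~(\ref{main}).

\section{Behavior at $b\to\infty$\label{sec:b}}

Let $Q>Q_0$ be fixed. Uniformly on $[0,t]$ we have $s_i=A_i^*\log b+O(1)$, so $\Delta_i$ falls as $b^{-\eta_i}$ with $\eta_i=\int_0^tA_i^*dt'$. At LO,
\begin{equation}
{\rm (I)}\quad\eta_i=8C_ir_0,\qquad\qquad{\rm (II)}\quad\eta_i=2C_i\,a(q_c)\log\frac{Q^2}{Q_0^2}.
\end{equation}

To evaluate $V_{Gq}$ we substitute $\xi=\int_\tau^tD\,dt'$, which gives
\begin{equation}
\frac{V_{Gq}}{\Delta_q}=\int_0^{\xi_0}d\xi\,e^{-\xi}\,\frac{h_{Gq}(\tau)}{D(\tau)},\qquad \xi_0=(\eta_G-\eta_q)\log b+O(1).
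\label{lap}
\end{equation}
Here $t-\tau=O(\xi/\log b)$, so the ratio $h_{Gq}/D$ may be taken at $\tau=t$. At LO the coupling cancels in this ratio. The integral for $V_{qG}$ is dominated in the same way by $\tau=0$. The double integral in $V_{GG}$ is the product of the two, apart from the region with reversed order of conversions, which carries the extra factor $e^{-\xi_0}$.

At LO, in both prescriptions and with relative errors $O(1/\log b)$, we obtain
\begin{equation}
V_{Gq}\simeq R\,\Delta_q,\qquad V_{qG}\simeq R_0\,\Delta_q,\qquad V_{GG}-\Delta_G\simeq R\,R_0\,\Delta_q,
\label{entries}
\end{equation}
where
\begin{equation}
R=\frac{C_F}{2(N_c-C_F)\,Qb\log Qb},\qquad R_0=\frac{N_f}{2(N_c-C_F)\,Q_0b\log Q_0b},
\end{equation}
and $N_f$ is taken at the start of the evolution. Equations~(\ref{main}) and (\ref{entries}) supply the singlet prefactors left open in Ref.~\cite{RAB}.

They also change the gluon exponent. Suppose that $f_q^0(x)\ne0$. The quarks fall as $b^{-\eta_q}$, in agreement with Eq.~(\ref{old}). The gluons contain two competing terms, of sizes $f_G^0b^{-\eta_G}$ and $f_q^0b^{-1-\eta_q}/\log b$. {\em If the input contains no gluons, or if $\eta_G-\eta_q>1$, then at LO}
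\begin{equation}
\frac{f_G(x,b,Q)}{f_S(x,b,Q)}=\frac{2}{5\,Qb\log Qb}\Big[1+O\Big(\frac1{\log b}\Big)\Big].
\label{ratio}
\end{equation}
The leading term does not depend on $x$, the input, $N_f$, or the coupling. A common non-perturbative profile in $b$ also cancels.

The gluon law in Eq.~(\ref{old}) therefore requires an input with gluons and $r_0\le3/40$. It fails for the valence-like pion at every $Q>Q_0$. With the parameters of Ref.~\cite{RAB}, $\eta_q=1.29$ at $Q=4$~GeV and $\eta_q=1.75$ at $100$~GeV. The gluon exponents are then $2.29$ and $2.75$, rather than $2.90$ and $3.94$. The off-diagonal anomalous dimension neglected there is indeed only of order $1/(Qb)$, but it multiplies the larger component of the solution.

For a pure gluon input, Eq.~(\ref{entries}) gives a quark tail $b^{-1-\eta_q}/\log b$. The gluon tail is the larger of $b^{-\eta_G}$ and $b^{-2-\eta_q}/\log^2b$.

Beyond LO, Eq.~(\ref{lap}) still gives $V_{Gq}\simeq\Delta_qh_{Gq}/D$, provided that $Q$ is not at a flavor threshold and the coefficient of the highest power of $\log b$ in $bh_{Gq}$ does not vanish there. The power $b^{-1-\eta_q}$ persists, and only the logarithmic factor changes.

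\section{Behavior at $Q\to\infty$\label{sec:Q}}

We now fix any $b>0$, not necessarily large. The CSS structure would mean that $f_i\simeq\Delta_i\,\Phi_i(x,b)$, with the whole $Q$ dependence carried by the form factor of species $i$. Whether this holds depends on the behavior of $D$. From Eq.~(\ref{sud}) and assumptions 1--3,
\begin{equation}
{\rm (I)}\quad D\to\kappa,\qquad{\rm (II)}\quad \frac{D}{\log t}\to\kappa,\qquad
\kappa=\frac{2(N_c-C_F)}{\beta_0}=\frac{10}{33-2N_f},
\label{kappa}
\end{equation}
where $N_f$ is the final number of flavors. This must be compared with $1/2$, the rate at which the conversion probability decreases with $t$.

The result is the following, uniformly for $x_0\le x\le1$ and for any $\delta<1/2$. {\em In both prescriptions there is a function $\Phi_q$ such that}
\begin{equation}
f_S=\Delta_q\,[\Phi_q(x,b)+O(Q^{-\delta})].
\label{Qq}
\end{equation}
{\em In prescription (I) with $N_f\le6$ there is also a function $\Phi_G$ such that}
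\begin{equation}
f_G=\Delta_G\,[\Phi_G(x,b)-I(t)\,\Phi_q(x,b)+O(Q^{-\delta})],\qquad
I(t)=\int_t^\infty dt'\,h_{Gq}\frac{\Delta_q}{\Delta_G}.
\label{QI}
\end{equation}
{\em In prescription (II), unless $h_{Gq}$ vanishes identically at large $Q$,}
\begin{equation}
f_G=\frac{h_{Gq}\,\Delta_q}{\kappa\log t}\,[\Phi_q(x,b)+o(1)].
\label{QII}
\end{equation}
The exception never occurs at LO, since ${\cal A}(b)>0$.

{\em Proof.} Constants may now depend on $b$. Let $\|\psi\|_n$ be the supremum over $y\le Y$ of $\psi$ and its first $n$ derivatives. By Eq.~(\ref{factor}), for $t_*$ large enough every $W_\sigma(t_*)$ contains the same convolution factor, which has three integrable derivatives. The series (\ref{series}) then shows that $\varphi_i(t_*)$ is twice continuously differentiable, including at $y=0$. We take $t_*$ so large that also $u\ge1$ and $D\ge0$ for $t\ge t_*$.

We restart the series at $t_*$ and apply Eqs.~(\ref{kL1}) and (\ref{W}). For histories which end in a gluon we also estimate the last conversion, if there is one, by $k*\psi=(k*\theta)*\psi'$. This gives
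\begin{equation}
\|\varphi_q\|_2+\|\varphi_G\|_2\lesssim\Delta_q,\qquad
\|\varphi_G\|_1\lesssim\Delta_G\Big(1+\int_{t_*}^t\bar G\,dt'\Big),\qquad
\bar G\equiv\bar h\,\frac{\Delta_q}{\Delta_G}.
\label{apriori}
\end{equation}

For a differentiable $\psi$ which vanishes at $y\le0$ we have $|\psi(y-v)-\psi(y)|\le2v^\delta\|\psi\|_1$. Equations~(\ref{K}), (\ref{mu}), and (\ref{kth}) then imply
\begin{equation}
\|K_i\psi\|_0\lesssim u^{-\delta}\|\psi\|_1,\qquad
\|k_{ij}*\psi-h_{ij}\psi\|_0\lesssim\bar h\,u^{-\delta}\|\psi\|_1.
\end{equation}
Inserting these bounds into Eq.~(\ref{split}) we find $\partial_t(\varphi_q/\Delta_q)=O(u^{-\delta})$, which proves Eq.~(\ref{Qq}). For the gluons we get
\begin{equation}
\partial_t\frac{\varphi_G}{\Delta_G}=G\,\Phi_q+O\Big(u^{-\delta}\Big[1+\bar G+\int_{t_*}^t\bar G\,dt'\Big]\Big),\qquad G\equiv h_{Gq}\frac{\Delta_q}{\Delta_G}.
\label{dG}
\end{equation}

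In (I), $\bar G=\exp[(\kappa-1/2+o(1))t]$, and $\kappa<1/2$ for $N_f\le6$. The square bracket is bounded, and integrating from $t$ to infinity gives Eq.~(\ref{QI}).

In (II), $\partial_t\log\bar G\to\infty$, so the bracket is $O(\bar G)$. By Eq.~(\ref{h}), $Qh_{Gq}$ is a polynomial in $\log Q$ at large $Q$. If it is not zero, the error in Eq.~(\ref{dG}) is $o(G)$, and $\partial_t\log|G|=\kappa\log t\,[1+o(1)]$. The integral of $G$ diverges, and by l'H\^opital's rule it equals $G\,[1+o(1)]/(\kappa\log t)$. This gives Eq.~(\ref{QII}) and ends the proof.

These results are not empty. Since Eq.~(\ref{main}) is uniform in $Q$, it implies $\Phi_q(x,b)=f_q^0(x)+O(\rho^{-\delta})$. Thus $\Phi_q\ne0$ at large $b$ wherever $f_q^0\ne0$.

In prescription (I) at LO, App.~\ref{app:closed} gives, up to a $b$-dependent power of $\log Q$,
\begin{equation}
I\sim Q^{-(1-2\kappa)},\qquad 1-2\kappa=\frac{13-2N_f}{33-2N_f}=\frac7{27},\ \frac15,\ \frac3{23},\ \frac1{21}\quad{\rm for}\ N_f=3,4,5,6.
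\label{anom}
\end{equation}
All these exponents are below $1/2$, so $\delta$ can be chosen larger than $1-2\kappa$. The mixing term is therefore the leading correction to the factorized gluon distribution wherever $\Phi_q\ne0$.

In prescription (II) at LO, Eqs.~(\ref{Qq}) and (\ref{QII}) give, wherever $\Phi_q\ne0$,
\begin{equation}
\frac{f_G}{f_S}\simeq\frac{C_F\,{\cal A}(b)}{\kappa\,Q\,\log\log(Q^2/Q_0^2)}.
\label{ratioQ}
\end{equation}
The ratio $f_G/\Delta_G$ grows faster than any power of $Q$. A term which is power suppressed at each order in the coupling thus takes over, and the gluon CSS form is not the large-$Q$ limit of the solution.

This does not contradict the matching of Sudakov form factors in Refs.~\cite{vK,NNLL}, which is a statement at leading power. The mixing term starts to gain only when $D>1/2$. As a leading-logarithmic estimate, for perturbative $b$ this requires $\alpha(1/b^2)/\alpha(Q^2)>e^{1/(2\kappa)}$, which is about $3$ for five flavors. We do not claim that the effect is large at small $b$ and present collider scales.

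\section{Conclusions}

We have solved the singlet Kwieci\'nski equations, and their parton-branching extensions, in the limits of large $b$ and large $Q$. The results are:
\begin{enumerate}
\item All four entries of the evolution matrix at large $b$ are given by Eqs.~(\ref{V}) and (\ref{main}). The error bound is pointwise in $x$ and uniform in $Q$.
\item At LO and for valence-like input, the gluon tail is $b^{-1-\eta_q}/\log b$, with the universal ratio (\ref{ratio}) to the quarks. This replaces the gluon law in Eq.~(\ref{old}).
\item With the coupling at the scale $Q$, the gluons approach the CSS form with the anomalous power (\ref{anom}).
\item With the coupling at the emitted transverse momentum, the gluons at fixed $b$ eventually follow the quark form factor, {\em cf.} Eq.~(\ref{QII}).
\end{enumerate}

These statements concern the solutions of Eq.~(\ref{eq}) with fixed-order kernels. The bounds are not uniform as $x\to0$. A finite resolution cut $z_M<1$, and kernels with resummed powers of $\log(1-z)$, lie outside our assumptions.

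\appendix

\section{Estimates of the kernels\label{app:ker}}

On $0<v\le Y$ the variables $\omega$ and $v$ are comparable. With $r(v)=(1+|\log v|)^m$, Eq.~(\ref{kernel}) gives
\begin{equation}
e^{-v}{\cal P}_{ij}=\delta_{ij}\frac{A_i}{v}+O(r(v)).
\end{equation}
The bound $|J_0(s)|\lesssim(1+s)^{-1/2}$ then yields Eq.~(\ref{kL1}).

For $uv\le1$ we have $|J_0(\omega u)-e^{-uv}|\lesssim uv$. Also $|A_i-A_i^*|\lesssim uv$, since this difference vanishes in (I) and is $O(\omega Q)$ in (II). For $uv\ge1$ we bound $k_{ii}$ and the subtraction term separately. The density of $\mu_i$ is thus bounded by a constant times
\begin{equation}
u\,(1+uv)^{-3/2}+r(v)\,(1+uv)^{-1/2}\,\Theta(Y-v).
\end{equation}
Multiplied by $(1+uv)^\delta$, this has a bounded integral for $\delta<1/2$.

Comparing Eqs.~(\ref{eq}) and (\ref{split}) on a constant function fixes the total mass of $\mu_i$, and hence its point mass:
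\begin{equation}
\int\mu_i(dv)=\int_0^{1-x_0}d\omega\Big({\cal P}_{ii}-\frac{A_i}{\omega}\Big)J_0(\omega u)-\int_{1-x_0}^1\frac{d\omega}{\omega}A_iJ_0(\omega u)=O(u^{-1/2}).
\end{equation}
The point mass is therefore bounded, and Eq.~(\ref{mu}) follows. For $u<1$ and fixed $b$, the measures $\mu_i$ and $k_{ij}$ ($i\ne j$) remain finite with bounded norms.

To prove Eq.~(\ref{kth}), consider one term of Eq.~(\ref{kernel}) and define
\begin{equation}
H(\omega)=\int_\omega^\infty d\omega'\,a^\ell\log^k\omega'\,J_0(\omega'u).
\end{equation}
The large-argument form of $J_0$ and an integration by parts give $|\int_s^\infty ds'\log^ns'\,J_0(s')|\lesssim(1+s)^{-\delta}$ for all $s\ge0$ and each $n$. We rescale $s'=\omega'u$ and expand $(\log s'-\log u)^k$. The factor $a^\ell$ is positive and non-increasing in $\omega'$, so the second mean-value theorem yields
\begin{equation}
|H(\omega)|\lesssim\bar h\,(1+\omega u)^{-\delta}.
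\end{equation}
With $\omega=1-e^{-y}$, the contribution of this term to $k_{ij}*\theta(y)$ is
\begin{equation}
g(1)H(0)-g(1-\omega)H(\omega)-\int_0^\omega d\omega'\,g'(1-\omega')H(\omega').
\end{equation}
The first term builds up $h_{ij}$. The second is $O(\bar h(1+uy)^{-\delta})$. The third is $O(\bar hu^{-\delta})$, which obeys the same bound for $y\le Y$.

\section{Uniform bound on the diagonal propagator\label{app:W}}

Fix a history and drop the label $\sigma$. The norm $\|\psi\|_w=\int(1+\rho v)^\delta|\psi|(dv)$ is submultiplicative under convolution. The two terms of Eq.~(\ref{K}) give $W=\Pi*E$. Here $E$ is the convolution exponential of $\int_0^t\mu\,dt'$, and $\Pi$ is the infinitely divisible probability law with
\begin{equation}
\int e^{-nv}\Pi(dv)=\exp\Big[-\int_0^tdt'A^*\log\Big(1+\frac nu\Big)\Big].
\label{Pi}
\end{equation}
The total mass of $W$ is $\exp[\int_0^tdt'\int\mu(dv)]$, which equals $1+O(\rho^{-1/2})$ by Eq.~(\ref{mu}). This is the second part of Eq.~(\ref{W}).

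Setting $n=-\delta\rho$ in Eq.~(\ref{Pi}) and using $\rho/u=e^{-t'/2}$ gives $\|\Pi\|_w\lesssim1$. Since $\rho\le u$, Eq.~(\ref{mu}) gives $\|E\|_w\le e^{c_1t}$. We may enlarge $c_1$ so that $c_1=(J-\frac12)\delta/2$ with an integer $J\ge3$. It remains to remove this exponential growth, which we do by using the smoothing property of $\Pi$.

Because $\int^\infty a_*dt=\infty$, there is a $t_*$, independent of $b$ and of the history, with $\int_0^{t_*}A^*dt'\ge J+1$. For $t\le t_*$ the bounds just given suffice. For $t\ge t_*$, put $u_*=\rho e^{t_*/2}$. The L\'evy density of $\Pi$ satisfies $\int_0^tdt'A^*e^{-uv}/v\ge(J+1)e^{-u_*v}/v$. Hence a gamma density can be factored out:
\begin{equation}
\Pi=\chi*\Pi',\qquad \chi(v)=\frac{u_*^{J+1}v^Je^{-u_*v}}{J!}\,\theta(v).
\label{factor}
\end{equation}
Here $\Pi'$ is a probability law on $v\ge0$, and $\|\Pi'\|_w\le\|\Pi\|_w$ because the weight is increasing. This factorization holds for every $b>0$.

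We define
\begin{equation}
S_n(t)=\sum_{p=0}^n\rho^{-p}\|\partial_v^pW(t)\|_w,\qquad n\le J.
\end{equation}
Letting the derivatives act on $\chi$ gives $S_J(t)\lesssim e^{c_1t}$ for $t\ge t_*$.

Next, for any $\psi$ with an integrable derivative,
\begin{equation}
\|\psi(\cdot-v)-\psi\|_w\lesssim(\rho v)^\delta\big(\|\psi\|_w+\rho^{-1}\|\psi'\|_w\big).
\end{equation}
For $\rho v\le1$ this follows by integrating $\psi'$, and for $\rho v\ge1$ from the triangle inequality. We insert it into Eq.~(\ref{K}), separating the total mass of $\mu$. With Eq.~(\ref{mu}) and $u^{-1/2}\le(\rho/u)^\delta$ we obtain
\begin{equation}
\|K\psi\|_w\lesssim(\rho/u)^\delta\big(\|\psi\|_w+\rho^{-1}\|\psi'\|_w\big).
\end{equation}
Since $\partial_tW=KW$ and $K$ commutes with $\partial_v$,
\begin{equation}
S_n(t)\lesssim1+\int_{t_*}^tdt'\,e^{-\delta t'/2}S_{n+1}(t'),\qquad n<J.
\end{equation}
Downward induction gives $S_n\lesssim\exp[(n-\frac12)\delta t/2]$ for $1\le n\le J$. One more step gives $S_0\lesssim1$, which is the first part of Eq.~(\ref{W}).

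\section{Closed forms for the coupling at the scale $Q$\label{app:closed}}

In prescription (I) the rates are
\begin{align}
s_i&=A_i\log\frac{u}{b_0}-B_i+O(a\,u^{-3/2}),\qquad b_0=2e^{-\gamma_E},\\
h_{ij}&=\frac1u\sum_{\ell,k}a^\ell g_{ij}^{\ell k}(1)\,
\frac{\partial^k}{\partial\epsilon^k}\bigg[\Big(\frac2u\Big)^\epsilon\frac{\Gamma(\frac{1+\epsilon}2)}{\Gamma(\frac{1-\epsilon}2)}\bigg]_{\epsilon=0}.
\end{align}
The remainder in $s_i$ changes $\Delta_i$ by a factor $1+O(\rho^{-3/2})$, whose $Q$ dependence is $O(u^{-3/2})$. It can be dropped within the accuracy of Eqs.~(\ref{main}) and (\ref{QI}).

At LO with fixed $N_f\le6$, take $a=2/(\beta_0L)$ and define
\begin{equation}
L=\log\frac{Q^2}{\Lambda^2},\qquad L_0=\log\frac{Q_0^2}{\Lambda^2},\qquad L_b=\log\frac{b_0^2}{\Lambda^2b^2}.
\end{equation}
Then
\begin{equation}
\Delta_q=\Big(\frac{Q_0}{Q}\Big)^{4C_F/\beta_0}\Big(\frac L{L_0}\Big)^{C_F(2L_b+3)/\beta_0},\qquad
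\Delta_G=\Big(\frac{Q_0}{Q}\Big)^{4N_c/\beta_0}\Big(\frac L{L_0}\Big)^{1+2N_cL_b/\beta_0}.
\end{equation}
With $\lambda=\frac12-\kappa$ and $\nu=\kappa L_b+1-3C_F/\beta_0$, we have $\Delta_q/\Delta_G=e^{\kappa(L-L_0)}(L/L_0)^{-\nu}$. The mixing integrals are incomplete gamma functions,
\begin{equation}
I(t)=\frac{2C_F}{\beta_0\Lambda b}\,e^{-\kappa L_0}(\lambda L_0)^\nu\,\Gamma(-\nu,\lambda L),\qquad
V_{Gq}=\Delta_G\,[I(0)-I(t)].
\end{equation}
At large $L$ this gives $I\propto Q^{-2\lambda}L^{-1-\nu}$, which is Eq.~(\ref{anom}).

\end{document}
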